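# Exponentially long Stark localization at finite density with power-law interactions of any range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive rigorous lifetimes, uniform in system size, for a tilted fermion chain with hopping $J$, tilt $F$ and interaction $U/r^\alpha$. They hold for every $\alpha>0$, including nonsummable interactions, and for arbitrarily weak $U$. After a weak local dressing, the charge-density wave and exponentially many other density patterns keep all site occupations for a time exponential in $F$. For every initial state, the interaction energy is conserved for the longer time $(F/J)^{cF/|U|}$. With a cavity-mediated coupling, the imbalance after a sudden quench survives for a time of the same superexponential form. We make no claim about infinite times.

## I. Introduction

A linear potential localizes a single particle on a lattice. The proposal that this persists in an interacting gas [1,2], known as Stark many-body localization, has been tested with cold atoms and trapped ions [3,4]. Many of the available platforms have long-range couplings, so the role of the interaction range is a practical question.

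Lukin, Slyusarenko and Sotnikov [5] addressed it numerically for power laws with $0.5\le\alpha\le3$ and for cavity-mediated interactions. From chains of up to 50 sites, they concluded that Stark localization remains stable. Related numerical results appear in Refs. [6,7]. Such data cannot control the thermodynamic limit, and there is evidence that large tilted chains eventually relax [8,9]. The question is therefore how long the memory lasts at finite density.

Existing rigorous results leave this open. Spectral localization [10] and confinement bounds [11] are known at fixed particle number. Prethermalization theorems allow finite density, but they require local [12,13] or summable power-law [14] couplings. The lifetime bounds for gapped and metastable states in Refs. [15,16] concern short-range Hamiltonians. For $\alpha\le1$ the interaction energy is not even extensive, so none of these finite-density theorems applies.

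Here we obtain size-independent lifetimes for all $\alpha>0$. The key fact is that a hopping particle feels only the force from the other particles. Its displacement, in turn, affects them only through the gradient of that force. Both quantities are summable for every $\alpha>0$.

Several ingredients come from earlier work. We use high-order local Schrieffer-Wolff transformations [12,17], the idea that weak driving slows heating further [18], and a version of the local-gap criterion of Ref. [16]. Block patterns were proposed as inert states of short-range tilted chains in Refs. [19,20]. The convexity argument for crystals is due to Hubbard and to Pokrovsky and Uimin [21]. Splitting the interaction at a large radius follows Ref. [22].

## II. Models and methods

### A. Lattice model

The spinless fermion model of Ref. [5] is

$$
H=-\sum_{r=1}^mJ_r\sum_x(f^\dagger_{x+r}f_x+{\rm H.c.})+F\sum_xx\,n_x+V,\tag{1}
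$$

$$
V=U\sum_{x<y}\frac{n_xn_y}{|x-y|^\alpha}-\frac{U_{\rm cav}}{L}\Big(\sum_x(-1)^xn_x\Big)^2 .
$$

The length $L$ is even, the hopping range $m$ is finite, and $F>0$. We set

$$
J=\max_r|J_r|,\qquad \varepsilon=J/F,\qquad \Lambda=|U|+|U_{\rm cav}|>0,\qquad \Omega=J+\Lambda .
$$

A gauge transformation, which leaves the occupations unchanged, turns the tilt into time-dependent phases. We then close the chain into a ring with $L>2m$:

$$
H(t)=V-\sum_{0<|r|\le m}J_{|r|}e^{irFt}T_r,\qquad T_r=\sum_xf^\dagger_{x+r}f_x.\tag{2}
$$

Distances are now measured on the ring. The theorems are proved for Eq. (2), and Appendix D transfers the results on spatially averaged occupations to the open chain as $L\to\infty$.

At fixed particle number $N$, up to a constant, $V=\frac12\sum_{x,y}u(x-y)n_xn_y\equiv\frac12\,n\cdot un$, where

$$
u(r)=\frac{U}{\max(|r|,1)^\alpha}-\frac{2U_{\rm cav}}{L}(-1)^r,\qquad \sum_r|u(r+1)-u(r)|\le4\Lambda.\tag{3}
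$$

At half filling, the imbalance is $I=\langle\hat I\rangle$ with $\hat I=N^{-1}\sum_x(-1)^xn_x$.

Constants $c,C>0$ may change from line to line. They depend only on $m$, except in Lemma 2 and Theorem 2, where they may also depend on $\alpha$ and $\Delta/|U|$.

### B. Methods

#### 1. Words and their norms

We expand operators in two kinds of *letters*, each attached to a site $x$ and each of norm at most one. They are the hops and the forces,

$$
h_{x,r}=f^\dagger_{x+r}f_x\quad(0<|r|\le m),\qquad
\varphi_x=\frac1{4\Lambda}\sum_y[u(x+1-y)-u(x-y)]\,n_y .
$$

Treating a force as a single letter is what makes nonsummable interactions tractable.

A *word* $w$ is an ordered product of letters containing $k\ge1$ hops. Its dipole charge $d$ is the sum of their displacements $r$, and it changes the occupations by a vector $\delta$. It also carries an integer label $\ell\ge k$, its *degree*, such that it has at most $2\ell$ letters.

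Let $m_x(w)$ count the letters of $w$ attached to $x$. For a formal sum $A=\sum_wa_ww$, define

$$
\|A\|_{\mu,\kappa}=\sum_\ell\max_x\sum_{w:\,\ell(w)=\ell}|a_w|\,m_x(w)\,e^{\mu\ell+\kappa k(w)},
$$

with $0\le\mu\le10$ and $\kappa\ge0$. We write $A(t)=\sum_wa_we^{id(w)Ft}w$. A norm without subscripts is the operator norm. For any operator $O$, the Leibniz rule gives

$$
\|A\|\le L\|A\|_{0,0},\qquad
\|[A,O]\|\le\|A\|_{0,0}\sum_x\max_{a\text{ attached to }x}\|[a,O]\|.\tag{4}
$$

Commutators of words are also expanded by the Leibniz rule, and their degrees are added. There are three cases:

- Two forces commute.
- Two hops commute unless they share a site, in which case we keep both terms of $hh'-h'h$.
- A force and a hop give that hop, multiplied by a second difference of $u/4\Lambda$.

By Eq. (3), the coefficients produced by letters attached to $y$ and $z$ are bounded in total by some $g(y-z)$ with $\sum_yg(y)\le C$. A resulting word has $m_x\le m_x(w)+m_x(w')$. For the term $m_x(w)$, summing over $w'$ and then over the at most $2\ell$ letters of $w$ gives a factor $C\ell\|B\|_{\mu,\kappa}$. The other term is symmetric. Hence sums $A,B$ of pure degrees $\ell,\ell'$ satisfy

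$$
\|[A,B]\|_{\mu,\kappa}\le G(\ell+\ell')\|A\|_{\mu,\kappa}\|B\|_{\mu,\kappa},\qquad G=G(m).
$$

Iterating, and using $\ell^ne^{-\ell}\le n!$ for the second bound, we obtain

$$
\|({\rm ad}_S^nB)_{\ell\le M}\|_{\mu,\kappa}\le(GM\|S\|_{\mu,\kappa})^n\|B\|_{\mu,\kappa},\tag{5}
$$

$$
\|{\rm ad}_S^nB\|_{\mu-1,\kappa}\le n!\,(G\|S\|_{\mu,\kappa})^n\|B\|_{\mu,\kappa}.\tag{6}
$$

The interaction itself has no finite norm of this kind. It enters only through

$$
[V,w]=w\,\big(\delta\cdot un+\tfrac12\,\delta\cdot u\delta\big).
$$

Here $\delta\cdot un$ is a sum of at most $mk$ terms $\pm4\Lambda\varphi_y$, each attached within distance $m$ of a hop. Words that vanish as operators are dropped. The others have $|\delta_y|\le1$, so $|\delta\cdot u\delta|\le4\Lambda mk$. Therefore

$$
\|[V,A]\|_{\mu,\kappa}\le C\Lambda K\|A\|_{\mu,\kappa}\quad\text{if all words of $A$ have }k\le K.\tag{7}
$$

This operation preserves $k$ and $d$. We let it raise the degree by one, except in the proof of Lemma 2. There it acts on words without forces, and the degree can be left unchanged.

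#### 2. Schrieffer-Wolff transformations

The first transformation removes the words that change the dipole moment. Both lemmas below are proved in Appendix A.

**Lemma 1.** *Let $\varepsilon\le c$, $1\le K\le cF/\Lambda$ and $1\le\kappa\le\frac12\ln(1/\varepsilon)$. There are anti-Hermitian sums $S_0,S_1$ such that $Y_1(t)=e^{S_1(t)}e^{S_0(t)}$ transforms $H(t)$ into $V+Z+R_1(t)$. The sum $Z$ contains only words with $d=0$, and*

$$
\|S_j\|_{8,0}\le C\varepsilon,\qquad
\|Z\|_{8,\kappa}\le C\Lambda\varepsilon^2e^{2\kappa},\qquad
\|R_1\|_{7,0}\le C\Lambda e^{-\kappa K}.
$$

The second transformation is adapted to one occupation pattern. We call a Fock state $\sigma$ **$(K,\Delta)$-isolated** if

$$
|V(\sigma')-V(\sigma)|\ge\Delta
$$

for every $\sigma'\ne\sigma$ that can be reached from $\sigma$ by at most $K$ hops with zero total displacement.

**Lemma 2.** *Let $U_{\rm cav}=0$, let $\sigma$ be $(K,\Delta)$-isolated, and let $F\ge CK\Omega$. Put $\eta=(K\varepsilon)^{K/2}$. There are an anti-Hermitian sum $S_2$ and a Hermitian sum $R$ with*

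$$
\|S_2\|_{8,0}\le C\varepsilon^2,\qquad \|R\|_{0,0}\le C\Lambda\eta,
$$

*with the following property. For $Y(t)=e^{S_2}Y_1(t)$, the state $\tilde\psi(t)=Y(t)^\dagger|\sigma\rangle$ solves the Schrödinger equation of $H(t)-R(t)$, up to a global phase.*

## III. Results

### A. Conservation of the interaction energy

The tilt is an unlimited source of energy. Our first result bounds how fast the gas can absorb it. We write $V(t)$ for the Heisenberg evolution of $V$.

**Theorem 1.** *For any $\alpha>0$, $U$, $U_{\rm cav}$ and $L$, if $F\ge CJ$ and $F\ge C\Lambda$, then*

$$
\frac{\|V(t)-V\|}{L}\le C\Lambda\varepsilon\qquad\text{for}\qquad 0\le t\le\tau_1=\Lambda^{-1}(F/J)^{cF/\Lambda}.\tag{8}
$$

*Proof.* Apply Lemma 1 with $e^\kappa=\varepsilon^{-1/2}$ and the largest allowed $K$, which we may assume is at least 4.

In the transformed frame, $V+Z$ changes at a rate of at most $\|[R_1(t),V+Z]\|$. By Eqs. (4), (6) and (7), the last applied degree by degree, this is at most $CL\Lambda^2\varepsilon^{K/2}$.

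Words with $d=0$ contain at least two hops, so $\|Z\|\le CL\Lambda\varepsilon^2$. Also $\|[S_j,V]\|\le CL\Lambda\varepsilon$. Thus $Y_1^\dagger(V+Z)Y_1$ differs from $V$ by at most $CL\Lambda\varepsilon$. Altogether,

$$
\|V(t)-V\|\le CL\Lambda\big(\varepsilon+\Lambda t\,\varepsilon^{K/2}\big),
$$

which gives Eq. (8) for $\Lambda t\le\varepsilon^{-K/4}$. ∎

The bound holds for all initial states. Its exponent grows as $F\ln F$, whereas the general theorem for local interactions [12,13] gives an exponent linear in $F$.

### B. Dynamics: Frozen density patterns

Energy conservation alone does not imply memory of the initial positions. The following theorem, our main result, supplies that memory.

**Theorem 2.** *Let $U_{\rm cav}=0$ and $\alpha>0$. Let $\sigma$ be $(K,\Delta)$-isolated, and let $F\ge CK\Omega$. Start the evolution from the dressed state $\psi_\sigma=Y(0)^\dagger|\sigma\rangle$. Then, for every $L$ and every site $x$,*

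$$
|\langle n_x(t)\rangle-\sigma_x|\le C\Big(\varepsilon^2+\frac1{\Omega\tau_2}\Big)
\qquad\text{for}\qquad
0\le t\le\tau_2=\frac1\Omega\Big(\frac F{KJ}\Big)^{\gamma K},\tag{9}
$$

*where $\gamma=\min(\alpha,1)/20$.*

The proof is in Appendix B. The dressing is weak: it is generated by quasilocal operators of strength $O(J/F)$. Appendix C establishes two families of isolated states, for either sign of $U$.

**Crystals.** The state with one particle on every $p$th site, $p\ge2$ and $N\ge3$, is isolated for *every* $K$, with

$$
\Delta=|U|\,[(p-1)^{-\alpha}-2p^{-\alpha}+(p+1)^{-\alpha}].
$$

The case $p=2$ is the charge-density wave used in Ref. [5]. Choosing $K$ proportional to $F/\Omega$ gives

$$
I(t)\ge1-C(J/F)^2\qquad\text{for}\qquad t\le\Omega^{-1}e^{cF/\Omega}.\tag{10}
$$

The required tilt is $F\ge C(J+|U|)$. It does not grow with $L$, and it stays finite as $U\to0$.

**Block patterns.** Suppose that every maximal run of occupied sites and of empty sites has length at least

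$$
\lambda=2mK+\lambda_0,\qquad \lambda_0=\max\{m,\lceil(4mK+2)^{1/\alpha}\rceil\}.
$$

Such a state is $(K,|U|/2)$-isolated.

To count these states, let $4\lambda$ divide $L$ and start from alternating runs of length $2\lambda$. Shift each occupied run independently by $0,\dots,\lambda$ sites. This produces $(\lambda+1)^{L/4\lambda}$ admissible half-filled states. With $K\propto F/\Omega$, the chain therefore stores an extensive number of bits for a time exponential in $F$.

**Undressed states.** For any operator $A$ and Fock state $\sigma$,

$$
\|(A-\langle\sigma|A|\sigma\rangle)|\sigma\rangle\|^2\le\sum_y\|[n_y,A]\|^2,\tag{11}
$$

because any other Fock state differs from $\sigma$ on some site. Applying this to $S_0,S_1,S_2$ shows that $\psi_\sigma$ lies within $C\varepsilon\sqrt L$ of $|\sigma\rangle$, up to a phase. Hence Eq. (9) also holds for the undressed quench, with the additional error $C\varepsilon\sqrt L$.

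### C. Imbalance in a cavity

With a cavity coupling, no dressing is needed at any size. Let $V_0$ be the interaction energy of the charge-density wave.

**Theorem 3.** *Assume the conditions of Theorem 1, with $U\ge0$, $U_{\rm cav}>0$ and $N=L/2\ge3$. Start from any Fock state $\sigma$, and set*

$$
e=\frac{4[V(\sigma)-V_0]}{U_{\rm cav}L}+C\,\frac{\Lambda}{U_{\rm cav}}\,\varepsilon .
$$

*Then $\langle\hat I^2\rangle\ge1-e$ for $t\le\tau_1$. If $I(0)>0$ and $e\le e_0<1$ along a sequence $L\to\infty$, then*

$$
\liminf_{L\to\infty}I(t)\ge\sqrt{1-e_0}\qquad(t\le\tau_1),
$$

*both on the ring and on the open chain (1).*

*Proof.* The charge-density wave minimizes the power-law part of $V$ (Appendix C). The cavity part equals $-U_{\rm cav}L\hat I^2/4$. Therefore

$$
V-V_0\ge\tfrac14U_{\rm cav}L\,(1-\hat I^2),
$$

and Theorem 1 gives the first claim.

By Appendix D, the variance of $\hat I$ tends to zero uniformly on $[0,\tau_1]$. Thus $I(t)^2\ge1-e_0-o(1)$ throughout this interval. Since $I(t)$ is continuous, it cannot change sign. Appendix D also gives the statement for the open chain. ∎

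For the quench protocol of Ref. [5], $V(\sigma)=V_0$. The imbalance then stays above $1-C\Lambda J/(U_{\rm cav}F)$ up to the superexponential time $\tau_1$. Any fixed $U_{\rm cav}>0$ suffices once $F$ is large enough.

Moving one particle by one site changes $V$ by at most $4\Lambda$. We can therefore displace any sufficiently small fraction of the particles and keep $e<1$. Theorem 3 thus covers exponentially many undressed product states.

## IV. Conclusion

We have proved that Stark localization of density patterns survives interactions of arbitrarily long range for exponentially long times, at finite density and uniformly in system size. This replaces finite-size evidence with explicit lifetimes. It also reaches the nonsummable regime $0<\alpha\le1$, which lies outside the rigorous results of Refs. [12–16].

The results have definite limits. They are lower bounds on lifetimes and do not establish localization at infinite time. Theorem 2 concerns isolated patterns rather than typical states, and it needs dressing when $L\gtrsim(F/J)^2$. We assumed a finite hopping range and did not optimize constants, so the threshold $F\approx2J$ seen in Ref. [5] is not derived. Typical states and level statistics remain open.

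## Appendix A: Construction of the transformations

Let $\hat d$ multiply each word by its dipole charge. The substitution $\psi\to e^{S(t)}\psi$ replaces $H$ by

$$
e^SHe^{-S}-\sum_{n\ge0}\frac{{\rm ad}_S^n(F\hat dS)}{(n+1)!}.
$$

In both proofs we set $M=\kappa K$. A word is *short* if $k\le K$ and $\ell\le M$. A sum $A$ with no short words obeys

$$
\|A\|_{\mu-1,0}\le e^{-\kappa K}\|A\|_{\mu,\kappa}.\tag{A1}
$$

### 1. Proof of Lemma 1

Take $S_0=-\sum_rJ_{|r|}T_r/(rF)$, with all words of degree one. The $T_r$ commute with one another, so this removes the hopping exactly. It leaves $V+W(t)$, where

$$
W=\sum_{n\ge1}\frac{{\rm ad}_{S_0}^{n-1}[S_0,V]}{n!}.
$$

Equations (6) and (7) give

$$
\omega\equiv\|W\|_{9,\kappa}\le C\Lambda\varepsilon e^\kappa.
$$

The $d=0$ part of $W$ starts at $n=2$ and has norm at most $C\Lambda\varepsilon^2e^{2\kappa}$.

Next, $S_1$ transforms $V+W$ into $V+W'$, with

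$$
W'=\sum_{n\ge0}{\rm ad}_{S_1}^n\Big[\frac W{n!}-\frac B{(n+1)!}\Big],\qquad B=F\hat dS_1+[V,S_1].\tag{A2}
$$

Let $\mathcal P$ select the short words with $d\ne0$. We seek $S_1=\mathcal PS_1$ such that $\mathcal PW'=0$. The following estimates use the norm $(9,\kappa)$.

By Eq. (7) and $K\le cF/\Lambda$, we have $\|[V,S_1]\|_{9,\kappa}\le\frac F2\|S_1\|_{9,\kappa}$. A Neumann series therefore determines $S_1$ from $X=\mathcal PB$, with

$$
\|S_1\|_{9,\kappa}\le\frac2F\|X\|_{9,\kappa},\qquad \|B\|_{9,\kappa}\le3\|X\|_{9,\kappa}.
$$

The condition $\mathcal PW'=0$ says that $X$ equals $\mathcal PW$ plus the projected terms with $n\ge1$ in Eq. (A2). At hop number $k$, those terms involve only parts of $S_1$ with fewer hops. This defines $X$ recursively.

Let $x_k$ be the norm of the part of $X$ with at most $k$ hops, so $x_0=0$. Equation (5) gives

$$
x_k\le\omega+\big(e^{2GMx_{k-1}/F}-1\big)(\omega+3x_{k-1}).
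$$

Now $M\omega/F\le C\kappa\varepsilon e^\kappa\le C\varepsilon^{1/2}\ln(1/\varepsilon)$ is small. Induction yields $x_k\le2\omega$, and hence $\|S_1\|_{9,\kappa}\le4\omega/F$. Every word has $k\ge1$, so $\|S_1\|_{8,0}\le C\varepsilon$.

Regarded as operators, the components with labels $(k,\ell,d)$ obey a recursion that is invariant under taking adjoints and reversing $d$. Thus $S_1$ is anti-Hermitian, and each $(k,\ell)$ component of $W'$ is Hermitian.

Let $Z$ and $R_1$ be the $d=0$ and $d\ne0$ parts of $W'$. By Eq. (6), the terms with $n\ge1$ have $(8,\kappa)$ norm at most $C\omega^2/F$. Since $B$ has no $d=0$ part, the bound on $Z$ follows. Finally, $R_1$ has no short words, and Eq. (A1) bounds it. ∎

### 2. Proof of Lemma 2

Use Lemma 1 with $e^\kappa=(K\varepsilon)^{-1/2}$. Then

$$
e^{-\kappa K}=\eta,\qquad z\equiv\|Z\|_{8,\kappa}\le C\Lambda\varepsilon/K.
$$

For a word $w$, let $w^\circ$ be the word obtained by deleting its forces, with the degree unchanged. Forces are diagonal contractions, so $w|\sigma\rangle=b_w\,w^\circ|\sigma\rangle$ with $|b_w|\le1$.

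Define $\Pi w=b_ww^\circ$ if $w$ is short and $w^\circ$ maps $\sigma$ to a different Fock state, which we call $\sigma_w$. Otherwise set $\Pi w=0$. The map $\Pi$ does not increase any of our norms.

We seek $S_2=\Gamma-\Gamma^\dagger$, where $\Gamma=\Pi\Gamma=\sum_ws_ww$ contains only words with $d=0$. Each such $w$ fills a site that is empty in $\sigma$, so $w^\dagger|\sigma\rangle=0$. Consequently

$$
\Pi[V,S_2]=\sum_ws_w\,[V(\sigma_w)-V(\sigma)]\,w .
$$

By isolation, every factor in square brackets has modulus at least $\Delta$.

The transformation maps $V+Z$ to $V+Z'$. Here $Z'$ is given by Eq. (A2) with $W,S_1,B$ replaced by $Z,S_2,[V,S_2]$. We solve $\Pi Z'=0$ recursively in the hop number, as before.

Let $y_k$ be the $(8,\kappa)$ norm of the part of $S_2$ with at most $k$ hops. Equations (5) and (7) give

$$
y_k\le\frac C\Delta\Big[z+\big(e^{GMy_{k-1}}-1\big)(z+C\Lambda Ky_{k-1})\Big].
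$$

The induction closes with $y_k\le2Cz/\Delta$ provided that $MKz/\Lambda$ is small. This quantity is at most $CK\varepsilon\ln(1/K\varepsilon)$, which is small because $F\ge CKJ$. All words of $S_2$ have $k\ge2$, so $\|S_2\|_{8,0}\le C\varepsilon^2$.

Split $Z'=Z_2+R_2$ into its short words and the rest. Both parts are Hermitian. Since $\Pi Z_2=0$, the state $|\sigma\rangle$ is an eigenvector of $V+Z_2$. Equations (6) and (A1) give $\|R_2\|_{6,0}\le C\Lambda\eta$.

Now set

$$
R=Y_1^\dagger R_1Y_1+Y^\dagger R_2Y .
$$

The unitary $Y$ transforms $H-R$ into $V+Z_2$, which proves the claim about $\tilde\psi$. Applying Eq. (6) at most three times to each term bounds $\|R\|_{0,0}$. ∎

## Appendix B: Proof of Theorem 2

The remainder $R$ is small locally but not in operator norm, so we need a propagation bound. We compare both the true evolution and $\tilde\psi$ with one finite-range evolution, in which distant particles are replaced by the static pattern $\sigma$.

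**Splitting the interaction.** For an integer $\rho\ge1$, put

$$
u_2(r)=\frac U{\max(|r|,\rho)^\alpha},\qquad Q=\tfrac12\,(n-\sigma)\cdot u_2(n-\sigma),\qquad H_1=H-Q .
$$

The interaction in $H_1$ is $u-u_2$, which has range $\rho$. In addition, $H_1$ contains the static potential $u_2\sigma$, whose gradient is at most $2|U|$. The second differences of $u_2$ obey

$$
\sum_r|u_2(r+1)-2u_2(r)+u_2(r-1)|\le C\Lambda\rho^{-1-\alpha}.\tag{B1}
$$

Fix $t$ and $x$, label the sites so that $x=L/2$, and set $\theta=1+\Omega t$. Let $\mathcal U_1$ be the propagator of $H_1$, and define

$$
A(s)=\mathcal U_1(t,s)^\dagger\,n_x\,\mathcal U_1(t,s).
$$

Any solution for a Hamiltonian $H_1+X$ satisfies $\partial_s\langle A(s)\rangle=i\langle[X,A(s)]\rangle$. The true state $\psi(s)$ has $X=Q$, while $\tilde\psi(s)$ has $X=Q-R$. The two states coincide at $s=0$, so

$$
|\langle n_x\rangle_{\psi(t)}-\langle n_x\rangle_{\tilde\psi(t)}|
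\le\int_0^t\!ds\,\Big(|\langle[Q,A]\rangle_\psi|+|\langle[Q,A]\rangle_{\tilde\psi}|+\|[R,A]\|\Big).\tag{B2}
$$

**Light cone of $H_1$.** As in the Lieb-Robinson argument [23], the Jacobi identity gives, for any operator $O$,

$$
\|[O,A(s)]\|\le\|[O,n_x]\|+\int_s^t\|[[O,H_1(s')],A(s')]\|\,ds'.\tag{B3}
$$

Let $a_y(s)$ be the largest of these norms over $O=n_y$ and $O=h_{y,r}$. For such $O$, the commutator $[O,H_1]$ is a sum of products of at most two hops or occupations. They lie within distance $\rho+2m$ of $y$, and their coefficients have total modulus at most $C\Omega$.

Grönwall's inequality for $\max_ye^{|y-x|/\rho}a_y$ then yields

$$
a_y\le\min\{2,\;Ce^{C\theta-|y-x|/\rho}\},\qquad\sum_ya_y\le C\rho\theta .
$$

By Eq. (3), the commutators of $A$ with the forces obey the same summed bound. Equation (4) gives

$$
\|[R,A]\|\le C\Lambda\eta\rho\theta.\tag{B4}
$$

**The long-range part.** Let $N_b=\sum_{y\le b}n_y$. Its commutator with $H_1$ contains a bounded number of hops, so Eq. (B3) gives $\|[N_b,A]\|\le C\theta$.

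Since $A$ conserves particle number, $\|[N_b,A]\|$ is also at most the sum of $a_y$ over the side of $b$ that does not contain $x$. Combining the two bounds,

$$
\sum_b\|[N_b,A]\|\le C\rho\theta(\theta+\ln\rho).\tag{B5}
$$

Summation by parts gives

$$
[Q,A]=-\frac12\sum_{b=1}^{L-1}\big\{\chi_b,[N_b,A]\big\},\tag{B6}
$$

where

$$
\chi_b=\sum_y[u_2(b+1-y)-u_2(b-y)](n_y-\sigma_y).
$$

The operator $\chi_b$ annihilates $|\sigma\rangle$ and commutes with $V$ and with all forces. Its commutator with a hop involves only second differences of $u_2$. By Eqs. (4) and (B1),

$$
\|[\chi_b,S_j]\|\le C\Lambda\rho^{-1-\alpha},\qquad\|[\chi_b,H]\|\le CJ\Lambda\rho^{-1-\alpha}.
$$

It follows that $\|\chi_b\psi(s)\|$ and $\|\chi_b\tilde\psi(s)\|$ are both at most $C\Lambda\theta\rho^{-1-\alpha}$. This gains one more power of $\rho$ than the operator norm of $\chi_b$ would give, and that power cancels the factor $\rho$ in Eq. (B5).

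**Choice of $\rho$.** Collecting these estimates, the right side of Eq. (B2) is at most

$$
C\theta^3(\theta+\ln\rho)\rho^{-\alpha}+C\theta^2\rho\eta .
$$

Choose $\rho=\lceil\eta^{-1/2}\rceil$ and $\beta=\min(\alpha,1)/10$. For $\Omega t\le\eta^{-\beta}=\Omega\tau_2$, this expression is at most $C\eta^\beta$.

Finally, $\|[n_x,Y]\|\le C\varepsilon$ by Eq. (4), so

$$
|\langle n_x\rangle_{\tilde\psi}-\sigma_x|=\|(n_x-\sigma_x)\tilde\psi\|^2\le C\varepsilon^2 .
$$

This proves Eq. (9). ∎

## Appendix C: Isolated configurations

Here $U_{\rm cav}=0$. Isolation does not depend on the sign of $U$, so we take $U>0$.

**Crystals.** Let $L=pN$, and label the particles cyclically by their positions $x_i$, with $x_{i+N}=x_i+L$. Up to a constant,

$$
V=\frac12\sum_{j=1}^{N-1}\sum_{i=1}^Nu(x_{i+j}-x_i).
$$

The function $u(r)=U\max\{r^{-\alpha},(L-r)^{-\alpha}\}$ is convex on $1\le r\le L-1$. For each $j$, the mean of $x_{i+j}-x_i$ equals $jp$. By Jensen's inequality, the crystal minimizes each sum over $i$.

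Let $\Delta$ be the second difference of $u$ at $p$, and let $a$ be the mean of the two adjacent slopes. Then

$$
u(r)\ge u(p)+a(r-p)+\tfrac12\Delta|r-p| .
$$

Unless all spacings equal $p$, we have $\sum_i|x_{i+1}-x_i-p|\ge2$. The terms $j=1$ and $j=N-1$ then raise $V$ by at least $\Delta$ in total.

The only remaining configurations are translates of the crystal by $q$ sites, with $0<q<p$. They change $\sum_ix_i$ by $qN\not\equiv0\pmod L$, so they cannot be reached with zero total displacement.

**Block patterns.** Call a bond with unequal occupations a *wall*. A hop either crosses a wall of $\sigma$ or involves a site touched by an earlier hop. Thus $K$ hops touch only sites within distance $mK$ of the walls of $\sigma$. Every run keeps an untouched core of length at least $\lambda_0\ge m$, which no particle can cross.

Let $P_r=\sum_xn_xn_{x+r}=N-\frac12\sum_x|n_x-n_{x+r}|$, with $r\le\lambda_0$. Between consecutive cores, each of the $r$ chains $x,x+r,x+2r,\dots$ must change occupation at least once. In $\sigma$ it changes exactly once. Therefore $P_r(\sigma')\le P_r(\sigma)$.

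For $r=1$, equality means that there is a single wall between consecutive cores. Particle conservation between the cores then forces $\sigma'=\sigma$. Hence $P_1$ drops by at least one whenever $\sigma'\ne\sigma$.

Split $u$ as in Appendix B, with $\rho=\lambda_0$. The part $u-u_2$ is nonnegative and has range $\lambda_0$, so its energy drops by at least $U(1-\lambda_0^{-\alpha})$. Each hop changes the energy of $u_2$ by at most $2mU\lambda_0^{-\alpha}$. Consequently

$$
V(\sigma')-V(\sigma)\le-U\big[1-(2mK+1)\lambda_0^{-\alpha}\big]\le-U/2 .
$$

## Appendix D: Fluctuations and open boundaries

Let $O=L^{-1}\sum_xo_xn_x$ with $|o_x|\le2$. This includes the imbalance and, up to a constant, the overlap with any pattern $\sigma$. Let $A(s)$ be $O$ evolved from $t$ back to $s$ with the full ring Hamiltonian, cavity included.

Let $a(s)$ be the largest norm of a commutator of $A(s)$ with a hop, an $n_y$ or an $N_b$. Then $a(t)\le C/L$. By Eq. (3), the commutator of each of these operators with $H$ is a sum of products of at most two hops or occupations, with total coefficient at most $C\Omega$. The argument of Eq. (B3) gives

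$$
a(s)\le\frac CL\,e^{C\Omega(t-s)}.
$$

By Eq. (11), the variance of $O$ after a quench from a Fock state is at most $La(0)^2$. It tends to zero uniformly on bounded time intervals.

In the gauge of Eq. (2), the open chain differs from the ring in two ways. It lacks a bounded number of hops across the seam. It also has the additional interaction

$$
\delta u_{yz}=U\big[\,|y-z|^{-\alpha}-(L-|y-z|)^{-\alpha}\big]\qquad\text{for }|y-z|>L/2,
$$

where $|y-z|$ now denotes the open-chain distance. This function is monotone in the distance, so

$$
\sum_z|\delta u_{b+1,z}-\delta u_{b,z}|\le C|U|\min(b,L-b)^{-\alpha}.
$$

The sum of the right side over $b$ is $o(L)$. Summing by parts as in Eq. (B6), the commutator of $A(s)$ with the difference of the two Hamiltonians has norm $a(s)\,o(L)=o(1)$.

By Duhamel's formula, $\langle O(t)\rangle$ agrees in the two geometries as $L\to\infty$, for any common initial state. Since $\tau_1$ and $\tau_2$ do not depend on $L$, Eq. (10), the spatial average of Eq. (9) and the imbalance bound of Theorem 3 all hold for the open chain in this limit.
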